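# Entropies of bosonic Gibbs states to all semiclassical orders, uniformly in the number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Correggi, Falconi and Gautier proved that the renormalized von Neumann and Wehrl entropies of a bosonic Gibbs state converge to the Boltzmann entropy. Their theorem concerns a fixed number of modes, needs an additional operator estimate, and gives no rate. We remove that assumption and obtain complete asymptotic expansions. Our main estimate is uniform in the volume and holds at every positive temperature: for every $N$, the Husimi measure of the Gibbs state is within relative entropy $O(\varepsilon^{N+1})$ per site of the Gibbs measure of an explicit finite-range classical Hamiltonian. The free energies agree to the same order. We also prove the Γ-convergence of the von Neumann free energy, which those authors left open.

## 1. Setting and results

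### 1.1 Setting

Let $\Lambda$ be a finite graph with $n$ bosonic modes per site, and put $d=n|\Lambda|$. Write $z\in\mathbb C^d$ as $(z_x)_{x\in\Lambda}$ with $z_x\in\mathbb C^n$, or in scalar coordinates as $(z_\nu)_{\nu\le d}$. With $\partial_\nu=\partial/\partial z_\nu$, set
$$\Delta=\sum_\nu\partial_\nu\bar\partial_\nu,\quad |\partial f|^2=\sum_\nu|\partial_\nu f|^2,\quad E_x=\sum_{\nu\text{ at }x}(z_\nu\partial_\nu+\bar z_\nu\bar\partial_\nu),\quad E=\sum_xE_x .$$

Let $h$ be a real polynomial in $z,\bar z$ of even degree $m\ge2$, with top homogeneous part $h_{\rm top}$. We assume that, for some constant $A$:

* **(H1)** The vertex degrees of $\Lambda$ and the coefficients of $h$ are bounded by $A$. Each monomial of $h$ involves only sites at mutual distance at most $A$.
* **(H2)** $E_xh_{\rm top}(z)\ge A^{-1}|z_x|^m$ for all $x$ and $z$.

For a single site, these conditions say only that $h_{\rm top}>0$ away from $0$. They therefore cover the whole symbol class $\mathcal S$ of [1]. They also cover Bose–Hubbard models with on-site repulsion, nonnegative finite-range density interactions, and any finite-range hopping and chemical potential.

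Fix a compact interval $I\subset(0,\infty)$. Throughout, $\beta\in I$ and $0<\varepsilon\le1$. **Unless we say that the system is fixed, constants depend only on $n,m,A,I$ and the order $N$.**

A polynomial is *local at $x$* if its degree, its coefficients, and the distance from $x$ of the sites it involves are bounded by such constants. It is *extensive* if it equals $\sum_xf_x$ with $f_x$ local at $x$.

Let $b_\nu$ be the standard annihilation operators on $L^2(\mathbb R^d)$. Let $|z,\eta\rangle$ be the normalized coherent state with $\sqrt\eta\,b_\nu|z,\eta\rangle=z_\nu|z,\eta\rangle$. The Husimi measure of a state $\rho$ at scale $\eta$ is
$$\mu_\rho^\eta=(\pi\eta)^{-d}\langle z,\eta|\rho|z,\eta\rangle\,dz .$$
We write $S(\rho)=-\operatorname{Tr}\rho\log\rho$ and $S_{\rm B}(f\,dz)=-\int f\log f$. The quantum and classical relative entropies are $S(\cdot\|\cdot)$ and $\mathcal H(\cdot|\cdot)$.

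Let $H_\varepsilon$ be the Wick quantization of $h$, with $z_\nu\mapsto\sqrt\varepsilon\,b_\nu$. Its upper symbol is $h^\uparrow=e^{-\varepsilon\Delta}h$. Put
$$\Gamma=\frac{e^{-\beta H_\varepsilon}}{\operatorname{Tr}e^{-\beta H_\varepsilon}},\qquad \mu=\mu^\varepsilon_\Gamma,\qquad \Phi=\log\big((\pi\varepsilon)^d\operatorname{Tr}e^{-\beta H_\varepsilon}\big),\qquad \gamma=\frac{e^{-\beta h}dz}{\int e^{-\beta h}} .$$
The renormalized von Neumann and Wehrl entropies of [1] are
$$\widetilde S_{\rm vN}=S(\Gamma)+d\log(\pi\varepsilon)=\Phi+\beta\mu(h^\uparrow),\qquad \widetilde S_{\rm W}=S_{\rm B}(\mu).$$

### 1.2 Previous results

* For fixed $d$ and $h\in\mathcal S$, [1, Theorem 1.6] proves $\widetilde S_{\rm vN},\widetilde S_{\rm W}\to S_{\rm B}(\gamma)$. It requires assumption (A): $e^{-\beta H_\varepsilon}$ stays uniformly bounded when multiplied on both sides by any power of the semiclassical number operator. The same paper proves Γ-convergence of the Wehrl free energy and leaves the von Neumann case open [1, Theorem 1.12 and Remark 1.15].
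* The inequalities of Berezin, Lieb, Simon and Wehrl [4, 11, 14, 15] give the leading order of the free energy, with error $O(\varepsilon)$ per site. The case $N=0$ of Theorem 1 below is essentially theirs.
* For fixed $d$, complete expansions of traces belong to the semiclassical functional calculus [8]. Ammari, Farhat and Petrat [2] expand the Bose–Hubbard Gibbs state to all orders, on a fixed graph and at negative chemical potential. These results are not uniform in the volume. They also do not treat the Wehrl entropy, which is nonlinear in the Husimi function.
* Fröhlich, Knowles, Schlein and Sohinger [7] obtain the leading order for lattice Bose gases in infinite volume, including correlation functions, at weak coupling. For Schrödinger operators, heat kernel estimates uniform in the dimension are in [3].

### 1.3 New results

Define polynomials $k_j$ by the formal expansion of $-\log\langle z,\varepsilon|e^{-\beta H_\varepsilon}|z,\varepsilon\rangle$:
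$$\sum_{j\ge0}\varepsilon^jk_j(z)=\beta h(z)-\log\sum_{l\ge0}\frac{(-\beta)^l}{l!}\langle z,\varepsilon|(H_\varepsilon-h(z))^l|z,\varepsilon\rangle .$$
After displacement by $z$, the operator $H_\varepsilon-h(z)$ is a polynomial in $\sqrt\varepsilon b,\sqrt\varepsilon b^*$ without constant term. Its $l$-th moment is therefore a polynomial in $z,\bar z,\varepsilon$ divisible by $\varepsilon^{\lceil l/2\rceil}$, and the series is well defined. In particular,
$$k_0=\beta h,\qquad k_1=-\tfrac12\beta^2|\partial h|^2 .$$

Put $m_j=m+j(m-2)$ and
$$G_N=\sum_{j=0}^N\varepsilon^jk_j+B_N\varepsilon^{N+1}\sum_x|z_x|^{m_{N+1}},\qquad \Phi_N=\log\int e^{-G_N},\qquad\gamma_N=e^{-G_N-\Phi_N}dz .$$
Here $B_0=0$, so $\gamma_0=\gamma$. For $N\ge1$, $B_N$ is a sufficiently large constant. Some such term is needed, since $e^{-k_0-\varepsilon k_1}$ is not integrable when $m>2$.

**Theorem 1 (all orders, uniformly in the volume).** *Assume (H1) and (H2). Each $k_j$ is extensive, of degree at most $m_j$. For every $N\ge0$,*
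$$|\Phi-\Phi_N|\le C\varepsilon^{N+1}|\Lambda|,\tag{1}$$
$$\mathcal H(\mu|\gamma_N)\le C\varepsilon^{N+1}|\Lambda|.\tag{2}$$
*Consequently,*
$$\widetilde S_{\rm vN}=\Phi_N+\beta\mu(h^\uparrow)+O(\varepsilon^{N+1}|\Lambda|),\qquad \widetilde S_{\rm W}=\Phi_N+\mu(G_N)+O(\varepsilon^{N+1}|\Lambda|).\tag{3}$$

No weak coupling or decay of correlations is assumed, so the theorem also applies at phase transitions. For a fixed system it strengthens [1, Theorem 1.6] as follows, without assumption (A).

**Theorem 2 (fixed system).** *Fix $\Lambda,h,\beta$. Both entropies have complete asymptotic expansions in nonnegative integer powers of $\varepsilon$. They begin with*
$$\widetilde S_{\rm vN}=S_{\rm B}(\gamma)+\frac{\varepsilon\beta^2}2\operatorname{Cov}_\gamma(h,\Delta h)+O(\varepsilon^2),\qquad \widetilde S_{\rm W}=\widetilde S_{\rm vN}+\frac{\varepsilon\beta^2}2\gamma(|\partial h|^2)+O(\varepsilon^2).$$

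**Theorem 3 (entropies, uniformly in the volume).** *Assume (H1) and (H2).*

*(a) We have $c\varepsilon|\Lambda|\le\widetilde S_{\rm W}-\widetilde S_{\rm vN}\le C\varepsilon|\Lambda|$, and*
$$\widetilde S_{\rm W}-\widetilde S_{\rm vN}=\varepsilon\,\mu\big(\beta\Delta h-\tfrac12\beta^2|\partial h|^2\big)+O(\varepsilon^2|\Lambda|).$$

*(b) For every $N$,*
$$\int_I\big|\widetilde S_{\rm vN}-(1-\beta\partial_\beta)\Phi_N\big|^2d\beta\le C\varepsilon^{N+1}|\Lambda|^2 .$$

*(c) Suppose also that the real Hessian of $h$ is at least $A^{-1}$ everywhere. Then $|\mu(f)-\gamma_N(f)|\le C\varepsilon^{N+1}|\Lambda|$ for every extensive $f$, with $C$ depending also on the locality bounds of $f$. Moreover,*
$$\widetilde S_{\rm vN}=\Phi_N+\beta\gamma_N(h^\uparrow)+O(\varepsilon^{N+1}|\Lambda|),\qquad\widetilde S_{\rm W}=S_{\rm B}(\gamma_N)+O(\varepsilon^{N+1}|\Lambda|).$$

Part (c) covers the model of [2] on all graphs of bounded degree, at any coupling strength. For nonconvex $h$ we do not claim that $\mu$ can be replaced by $\gamma_N$ in (3) uniformly in the volume.

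For a fixed system, write $\rho_\varepsilon\to\vartheta$ if $\mu^\varepsilon_{\rho_\varepsilon}$ converges weakly to the probability measure $\vartheta$. The characteristic functions of $\rho_\varepsilon$ and $\mu^\varepsilon_{\rho_\varepsilon}$ differ by a Gaussian factor tending to $1$. By Lévy's theorem, this is therefore the convergence used in [1].

**Theorem 4 (Γ-convergence of the von Neumann free energy).** *For a fixed system, $\rho_\varepsilon\to\vartheta$ implies $\liminf S(\rho_\varepsilon\|\Gamma)\ge\mathcal H(\vartheta|\gamma)$. Conversely, for every probability measure $\vartheta$ there are states $\rho_\varepsilon\to\vartheta$ with*
$$S(\rho_\varepsilon\|\Gamma)\le\mathcal H(\vartheta|\gamma)+C\varepsilon|\Lambda| .$$

The lower bound is known [1, 10]. The upper bound answers the question in [1, Remark 1.15].

**Method.** The quantum-limited amplifier lowers the semiclassical parameter while keeping the Husimi measure fixed. De Palma [6] used it to relate the Wehrl and von Neumann entropies. We bound its entropy production from below by the expectation of a local polynomial, and show that this bound is sharp to arbitrary order on Gibbs states. This yields a flow of local Hamiltonians joining $\beta H_\varepsilon$ to $G_N$. The final comparison is in the spirit of Yau's relative entropy method [16].

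## 2. Preliminaries

**Anti-Wick calculus.** For polynomials, define $T_\eta(z^\alpha\bar z^{\alpha'})=(\sqrt\eta b)^\alpha(\sqrt\eta b^*)^{\alpha'}$. Thus $H_\varepsilon=T_\varepsilon(h^\uparrow)$. On Schwartz space, $T_\eta(f)^*=T_\eta(\bar f)$ and
$$T_\eta(f)T_\eta(g)=T_\eta(f\#g),\qquad f\#g=\sum_\alpha\frac{(-\eta)^{|\alpha|}}{\alpha!}\,\bar\partial^\alpha f\,\partial^\alpha g.\tag{4}$$
Put $D_kf=\eta^{-1}(k\#f-f\#k)$, which is polynomial in $\eta$. For $K=T_\eta(k)$,
$$[b_\nu,T_\eta(f)]=\sqrt\eta\,T_\eta(\bar\partial_\nu f),\qquad \operatorname{ad}_K^lb_\nu^*=\eta^{l-1/2}T_\eta(D_k^l\bar z_\nu).\tag{5}$$

The term $\alpha=0$ cancels in $D_kf$. Hence, if $k$ is extensive and $f$ is local at $x$, then $D_kf$ is local at $x$. An extensive $f$ of degree at most $r$ satisfies
$$|f|\le CM_r,\qquad M_r:=\sum_x(1+|z_x|^r).$$

**Regular states.** Let $\mathcal N=\sum b_\nu^*b_\nu$. Call $\rho$ *regular* if $\operatorname{Tr}\rho\,\mathcal N^r<\infty$ for all $r$. Equivalently, its Husimi measure has all moments. In that case $\langle T_\eta(f)\rangle_\rho=\mu_\rho^\eta(f)$ for every polynomial $f$.

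Let $(e_i)$ be an eigenbasis of a regular state, with eigenvalues $p_i$. If $p_i>0$, then $e_i$ is a Schwartz function. So for polynomials $X,Y$ in $b,b^*$, the entry $X_{ji}=\langle e_j,Xe_i\rangle$ makes sense whenever $p_i+p_j>0$. All double sums run over these pairs. By Parseval's identity,
$$\sum p_i\overline{Y_{ji}}X_{ji}=\langle Y^*X\rangle_\rho,\qquad\sum p_j\overline{Y_{ji}}X_{ji}=\langle XY^*\rangle_\rho,\tag{6}$$
with absolute convergence.

**Standard facts.** Call a real polynomial $k$ of degree at least $2$ *elliptic* if its top homogeneous part is positive away from $0$. Then $K=T_\eta(k)$ is essentially self-adjoint on Schwartz space and has an eigenbasis of Schwartz functions. Moreover $\mathcal N^r$ is $K^r$-bounded for every $r$ [13, §§25–26]. We use these facts only qualitatively.

The Berezin–Lieb and Wehrl inequalities [4, 11, 14, 15] state that
$$\int \exp(-e^{\eta\Delta}k)\,dz\le(\pi\eta)^d\operatorname{Tr}e^{-K}\le\int e^{-k}dz,\tag{7}$$
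$$S(\rho)+d\log(\pi\eta)\le S_{\rm B}(\mu^\eta_\rho).\tag{8}$$
In particular $\operatorname{Tr}e^{-K/2}<\infty$, so the Gibbs state $e^{-K}/\operatorname{Tr}e^{-K}$ is regular. In its eigenbasis,
$$[K,X]_{ji}=u_{ij}X_{ji},\qquad u_{ij}:=\log(p_i/p_j).\tag{9}$$

## 3. Entropy production of the amplifier

For a regular state $\rho$, put $w_{ij}=\sum_\nu|(b_\nu^*)_{ji}|^2$ and
$$J(\rho)=\sum w_{ij}\Big(p_i\log\frac{p_i}{p_j}-p_i+p_j\Big)\in[0,\infty].$$
By (6), $\sum w_{ij}p_j=\langle\mathcal N\rangle_\rho$ and $\sum w_{ij}(p_i-p_j)=d$.

For $s\in[0,1]$, consider the function and its Taylor series at $u=0$:
$$\psi_s(u)=\frac{1-e^{-u}}{s+(1-s)e^{-u}}=\sum_{l\ge1}c_l(s)u^l .$$
The $c_l$ are real polynomials in $s$, and $c_1=1$. Let $\psi_s^N$ be the Taylor polynomial of degree $N$. For a real polynomial $k$, define
$$\xi=\xi_{\nu,s}=\sum_{l=1}^Nc_l(s)\,\eta^{l-1}D_k^l\bar z_\nu,$$
$$P^N_\eta[k]=\sum_\nu\int_0^1(1-s)\Big(2\operatorname{Re}\bar\partial_\nu\xi-s\,\bar\xi\#\xi-(1-s)\,\xi\#\bar\xi\Big)ds .$$
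This is a real polynomial. It is extensive whenever $k$ is extensive and $\eta\le1$.

**Lemma 1.** *(i) For every regular $\rho$ and every real polynomial $k$,*
$$J(\rho)\ge\eta\,\mu^\eta_\rho(P^N_\eta[k]).$$
*(ii) Let $k$ be elliptic, and let $\sigma$ be the Gibbs state of $K=T_\eta(k)$. Then $J(\sigma)=\frac12\mu^\eta_\sigma(Ek)-d$. With $\chi_\nu=D_k^{N+1}\bar z_\nu$,*
$$J(\sigma)-\eta\,\mu^\eta_\sigma(P^N_\eta[k])\le C_N\,\eta^{2N+1}\sum_\nu\mu_\sigma^\eta(\bar\chi_\nu\#\chi_\nu+\chi_\nu\#\bar\chi_\nu).$$

*Proof.* We complete a square, as in variational formulas for relative entropy [9]. Put $\omega_{ij}=sp_i+(1-s)p_j$. Taylor's formula for $p\log p$ gives
$$p_i\log\frac{p_i}{p_j}-p_i+p_j=\int_0^1(1-s)\frac{(p_i-p_j)^2}{\omega_{ij}}\,ds.\tag{10}$$
Let $X=\sqrt\eta\,T_\eta(\xi_{\nu,s})$. By (4)–(6),
$$\sum\omega_{ij}|X_{ji}|^2=\eta\,\mu_\rho^\eta\big(s\,\bar\xi\#\xi+(1-s)\,\xi\#\bar\xi\big),$$
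$$\sum(p_i-p_j)\overline{(b^*_\nu)_{ji}}X_{ji}=\langle[b_\nu,X]\rangle_\rho=\eta\,\mu_\rho^\eta(\bar\partial_\nu\xi).$$
Therefore, as an identity in $[0,\infty]$,
$$J(\rho)-\eta\,\mu^\eta_\rho(P^N_\eta[k])=\sum_\nu\int_0^1(1-s)\sum_{i,j}\omega_{ij}\Big|X_{ji}-\frac{p_i-p_j}{\omega_{ij}}(b^*_\nu)_{ji}\Big|^2ds.\tag{11}$$
This proves (i).

Now let $\rho=\sigma$. By (5), (6) and (9),
$$J(\sigma)+d=\sum w_{ij}p_iu_{ij}=\sum_\nu\langle b_\nu[K,b_\nu^*]\rangle_\sigma=\sum_\nu\mu_\sigma^\eta(z_\nu\partial_\nu k).$$
Taking real parts gives the first assertion of (ii).

By (5) and (9), $X_{ji}=\psi_s^N(u_{ij})(b_\nu^*)_{ji}$. Also $(p_i-p_j)/\omega_{ij}=\psi_s(u_{ij})$. Hence (11) equals $\sum w_{ij}p_i\,\Theta(u_{ij})$, where
$$\Theta(u)=\int_0^1(1-s)\big(s+(1-s)e^{-u}\big)\,|\psi_s(u)-\psi_s^N(u)|^2ds .$$

We claim that $\Theta(u)\le C_N(1+e^{-u})u^{2N+2}$ for all real $u$. For $|u|\le1$ this is Taylor's theorem. For $|u|\ge1$, formula (10) gives
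$$\Theta(u)\le2(u-1+e^{-u})+C_N(1+e^{-u})u^{2N},$$
which implies the claim. Thus (11) is at most
$$C_N\sum w_{ij}(p_i+p_j)u_{ij}^{2N+2}=C_N\sum_\nu\langle Y_\nu^*Y_\nu+Y_\nu Y_\nu^*\rangle_\sigma,\qquad Y_\nu=\operatorname{ad}_K^{N+1}b^*_\nu .$$
By (5), $Y_\nu=\eta^{N+1/2}T_\eta(\chi_\nu)$, which finishes the proof. ∎

The next lemma strengthens Wehrl's inequality (8).

**Lemma 2.** *Let $\rho$ be regular. Let $(k^\lambda)_{\lambda\in[0,1]}$ be real polynomials of bounded degree whose coefficients are continuous in $\lambda$. Then*
$$S_{\rm B}(\mu^\varepsilon_\rho)\ge S(\rho)+d\log(\pi\varepsilon)+\varepsilon\int_0^1\mu^\varepsilon_\rho\big(P^N_{\lambda\varepsilon}[k^\lambda]\big)\,d\lambda .$$

*Proof.* Let $\Omega$ be the vacuum. The output of the amplifier with gain $e^t=\cosh^2\tau$ is
$$\rho_t=\operatorname{Tr}_2\big[V_\tau(\rho\otimes|\Omega\rangle\langle\Omega|)V_\tau^*\big],\qquad V_\tau=\exp\Big(\tau\sum_\nu(b_\nu^*\otimes b_\nu^*-b_\nu\otimes b_\nu)\Big).$$
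The function $q_t(z)=\langle z,1|\rho_t|z,1\rangle$ satisfies $q_t(z)=e^{-dt}q_0(e^{-t/2}z)$; see [6]. Equivalently,
$$\mu_{\rho_t}^{\varepsilon e^{-t}}=\mu^\varepsilon_\rho.\tag{12}$$
In particular $\rho_t$ is regular, and so has finite entropy.

The generator of $V_\tau$ is quadratic and $\rho$ is regular. Hence $\tau\mapsto V_\tau(\rho^{1/2}\otimes|\Omega\rangle\langle\Omega|)$ is $C^1$ in Hilbert–Schmidt norm. It follows that $\rho_t$ is continuous in trace norm, and $C^1$ for $t>0$. Its derivative is
$$\dot\rho_t=\sum_\nu\Big(b_\nu^*\rho_tb_\nu-\tfrac12b_\nu b_\nu^*\rho_t-\tfrac12\rho_tb_\nu b_\nu^*\Big),$$
because both sides have coherent-state expectation $-(d+\frac12E)q_t$.

For $\delta>0$, let $\phi_\delta(p)=\delta\log\delta-(p+\delta)\log(p+\delta)$. This function is holomorphic near $[0,1]$ and vanishes at $0$, so $\operatorname{Tr}\phi_\delta(\rho_t)$ may be differentiated. In the eigenbasis of $\rho_t$,
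$$\frac d{dt}\operatorname{Tr}\phi_\delta(\rho_t)=-\operatorname{Tr}\dot\rho_t\log(\rho_t+\delta)=\sum w_{ij}\,p_i\log\frac{p_i+\delta}{p_j+\delta}.$$
Since $\log v\ge1-1/v$, each term is at least $-w_{ij}p_j$. These lower bounds sum to $-\langle\mathcal N\rangle_{\rho_t}$, which is locally bounded in $t$. Also $\phi_\delta(p)\uparrow-p\log p$ as $\delta\downarrow0$.

Integrate over $[0,t_1]$ and let $\delta\downarrow0$. Use monotone convergence on the left. On the right, use Fatou's lemma in $t$ and in $(i,j)$; the limiting sum is $d+J(\rho_t)$. Apply Lemma 1(i) with $\lambda=e^{-t}$, $\eta=\lambda\varepsilon$ and $k=k^\lambda$. By (12), this gives
$$S(\rho_{t_1})-S(\rho)\ge d\,t_1+\varepsilon\int_{e^{-t_1}}^1\mu^\varepsilon_\rho\big(P^N_{\lambda\varepsilon}[k^\lambda]\big)d\lambda .$$
By (8) and (12), $S(\rho_{t_1})-d\,t_1+d\log(\pi\varepsilon)\le S_{\rm B}(\mu^\varepsilon_\rho)$. Let $t_1\to\infty$. ∎

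## 4. A flow of local Hamiltonians

### 4.1 Construction

Consider the following equation for a formal power series $\mathbf k^\lambda=\sum_j\varepsilon^jk_j^\lambda$:
$$\mathbf k^\lambda=\beta h^\uparrow+\varepsilon\int_\lambda^1P^\infty_{\lambda'\varepsilon}[\mathbf k^{\lambda'}]\,d\lambda'.\tag{13}$$
Here $P^\infty$ is defined using the full formal series for $\xi$. The coefficient of $\varepsilon^j$ on the right is a finite expression in $k_0^{\lambda'},\dots,k_{j-1}^{\lambda'}$. So (13) has a unique solution. By induction, each $k_j^\lambda$ is a polynomial in $\lambda$ and $\beta$ with real extensive coefficients.

To bound degrees, give $\varepsilon^jz^\alpha\bar z^{\alpha'}$ the weight $|\alpha|+|\alpha'|-j(m-2)$. Suppose all terms of $k$ have weight at most $m$, and take $\eta=\lambda\varepsilon$. By (4), $D_k$ raises weights by at most $m-2$. Hence $\xi$ has weight at most $m-1$, and $\varepsilon P^\infty_\eta[k]$ has weight at most $2(m-1)-(m-2)=m$. By induction, $\deg k_j^\lambda\le m_j$.

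Moreover,
$$k_j^\lambda=k_j^1+(1-\lambda)g_j^\lambda,\qquad k_j^1=\beta(-\Delta)^jh/j!,$$
where $g_j^\lambda$ is extensive of degree at most $m_j$, and $g_0^\lambda=0$.

Fix $N$, write $B=B_N$, and define
$$k^\lambda=\sum_{j\le N}\varepsilon^jk_j^\lambda+\lambda\sum_{j>N}\varepsilon^jk_j^1+(1-\lambda)B\varepsilon^{N+1}\sum_x|z_x|^{m_{N+1}} .$$
The second sum is finite, and $k^1=\beta h^\uparrow$. We have $k^\lambda\equiv\mathbf k^\lambda$ modulo $\varepsilon^{N+1}$, and $P^N\equiv P^\infty$ modulo $\varepsilon^N$. Thus (13) gives
$$\partial_\lambda k^\lambda+\varepsilon P^N_{\lambda\varepsilon}[k^\lambda]=\varepsilon^{N+1}R^\lambda,\tag{14}$$
where $R^\lambda$ is extensive, uniformly in $\lambda$ and $\varepsilon$.

### 4.2 Coercivity and moments

**Lemma 3.** *Take $B=0$ if $N=0$, and $B$ sufficiently large if $N\ge1$. Then, for all $\lambda\in[0,1]$, the polynomial $k^\lambda$ is elliptic and*
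$$k^\lambda\ge c\sum_x|z_x|^m-C|\Lambda|.\tag{15}$$
*For $\lambda>0$, let $\sigma^\lambda$ be the Gibbs state of $K^\lambda=T_{\lambda\varepsilon}(k^\lambda)$, and let $\mu^\lambda$ be its Husimi measure at scale $\lambda\varepsilon$. Let $\mu^0$ be the probability measure proportional to $e^{-k^0}dz$. Then, for every $r$,*
$$\mu^\lambda(M_r)\le C_r|\Lambda|\qquad(0\le\lambda\le1).\tag{16}$$

*Proof. Coercivity.* We can write
$$k^\lambda=\beta h_{\rm top}+v+(1-\lambda)\Big(\sum_{j=1}^N\varepsilon^jg_j^\lambda+B\varepsilon^{N+1}\sum_x|z_x|^{m_{N+1}}\Big),\tag{17}$$
with $v$ extensive of degree less than $m$. For even $a\ge0$, put
$$t_x=\varepsilon|z_x|^{m-2},\qquad U_a=\sum_x|z_x|^{a+m}\big(1+(1-\lambda)Bt_x^{N+1}\big).$$

The polynomial $E_xg_j^\lambda$ is local at $x$. The inequality $p^aq^l\le p^{a+l}+q^{a+l}$ for $p,q\ge0$ therefore gives
$$\varepsilon^j\sum_x|z_x|^a|E_xg^\lambda_j|\le C_*\varepsilon^jM_{a+m_j}\le C_*|\Lambda|+C_*\sum_x|z_x|^{a+m}t_x^j,$$
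with $C_*$ independent of both $a$ and $B$. Choose $B$ so that
$$C_*\sum_{j=1}^Nt^j\le\frac{\min I}{2A}+Bt^{N+1}\qquad\text{for all }t\ge0 .$$
For $N=0$ this allows $B=0$. Use (H2) and $m_{N+1}\ge2$, and absorb the contribution of $v$, which has lower degree. This gives
$$\sum_x|z_x|^aE_xk^\lambda\ge cU_a-C_a|\Lambda|.\tag{18}$$

Summing (H2) over $x$ gives $h_{\rm top}\ge(mA)^{-1}\sum|z_x|^m$. The same estimates applied to (17) itself then give $k^\lambda\ge cU_0-C|\Lambda|$, after enlarging $B$ if $N\ge1$. This proves (15). It also proves ellipticity, because $\deg k^\lambda\le\deg U_0$.

*Moments for $\lambda=0$.* All moments in (16) are finite, so only their size is at issue. Integration by parts gives
$$\mu^0(|z_x|^aE_xk^0)=(a+2n)\,\mu^0(|z_x|^a).$$
For any $\delta>0$ we have $M_a\le\delta U_a+C_{a,\delta}|\Lambda|$. Hence (18) yields $\mu^0(U_a)\le C_a|\Lambda|$.

*Moments for $\lambda>0$.* Let $\eta=\lambda\varepsilon$. Since $p_iu_{ij}\ge p_i-p_j$, formulas (6) and (9) give the energy–entropy balance inequality (cf. [5, §5.3])
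$$\langle X^*[K^\lambda,X]+[X,X^*]\rangle_{\sigma^\lambda}\ge0 .$$
Let $a=2r-2$. Take $X=T_\eta(z_x^\alpha)$, multiply by $\eta^{-1}r!/\alpha!$, and sum over $\alpha\in\mathbb N^n$ with $|\alpha|=r$. For $\nu$ at $x$,
$$\sum_{|\alpha|=r}\frac{r!}{\alpha!}\,\bar z_x^\alpha\,\partial_\nu z_x^\alpha=r|z_x|^a\bar z_\nu .$$
Expanding by (4) and taking real parts, we obtain
$$\frac r2\,\mu^\lambda(|z_x|^aE_xk^\lambda)\le\mu^\lambda\big(q_x+\eta L_x[k^\lambda]\big).\tag{19}$$

Here $q_x$ comes from $[X,X^*]$, and is local at $x$ of degree at most $a$. The expression $\eta L_x[k]$ collects the terms of $\bar z_x^\alpha\#D_kz_x^\alpha$ that contain at least four derivatives. It is linear in $k$, and in each term $k$ is differentiated in a variable at $x$. So $L_x$ maps an extensive polynomial of degree at most $l$ to a polynomial local at $x$ of degree at most $a+l-2$.

Apply this to each term of (17). Use $M_{l-2}\le\delta M_l+C_{l,\delta}|\Lambda|$, and $t^j\le C(1+Bt^{N+1})$ for $j\le N$. For every $\delta>0$, we get
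$$\sum_x\big(|q_x|+|L_x[k^\lambda]|\big)\le\delta U_a+C_{a,\delta}|\Lambda| .$$
Now sum (19) over $x$, use (18), and take $\delta$ small. This gives $\mu^\lambda(U_a)\le C_a|\Lambda|$. Since $a$ is arbitrarily large, (16) follows. ∎

Note that $\sigma^1=\Gamma$ and $\mu^1=\mu$. By (16), every extensive polynomial has expectation $O(|\Lambda|)$ under every $\mu^\lambda$.

## 5. Proof of Theorem 1

We first prove (1) and (2) with $k_j^0$ in place of $k_j$, that is, with $G_N=k^0$. Step 3 then shows that $k_j^0=k_j$.

**Step 1: free energy.** For $0<\lambda\le1$, set $\eta=\lambda\varepsilon$ and
$$\varphi(\lambda)=\log\big((\pi\eta)^d\operatorname{Tr}e^{-K^\lambda}\big).$$
Then $\varphi(1)=\Phi$. Let $\lambda\downarrow0$ in (7), using Fatou's lemma on the left and dominated convergence, justified by (15), on the right. This gives $\varphi(0+)=\Phi_N$.

The Peierls–Bogoliubov inequality, which is Jensen's inequality in the eigenbasis of $K^\lambda$, reads
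$$\log\operatorname{Tr}e^{-K^{\lambda'}}-\log\operatorname{Tr}e^{-K^\lambda}\ge-\langle K^{\lambda'}-K^\lambda\rangle_{\sigma^\lambda}.\tag{20}$$
As a polynomial in $b,b^*$, the operator $K^\lambda$ has coefficients that are smooth in $\lambda\in(0,1]$, and
$$\partial_\lambda K^\lambda=T_\eta\Big(\partial_\lambda k^\lambda+\frac1{2\lambda}Ek^\lambda\Big).$$
Inequality (20), its version with $\lambda$ and $\lambda'$ exchanged, and (16) show that $\varphi$ is locally Lipschitz on $(0,1]$.

Equality holds in (20) at $\lambda'=\lambda$. So at an interior point where $\varphi$ is differentiable, both sides of (20) have the same derivative in $\lambda'$. By the first part of Lemma 1(ii),
$$\varphi'(\lambda)=\frac d\lambda-\mu^\lambda\Big(\partial_\lambda k^\lambda+\frac{Ek^\lambda}{2\lambda}\Big)=-\mu^\lambda(\partial_\lambda k^\lambda)-\frac{J(\sigma^\lambda)}\lambda .$$

The polynomial $\sum_\nu(\bar\chi_\nu\#\chi_\nu+\chi_\nu\#\bar\chi_\nu)$ is extensive. Lemma 1 and (16) therefore give
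$$J(\sigma^\lambda)=\eta\,\mu^\lambda(P_\eta^N[k^\lambda])+O(\eta^{2N+1}|\Lambda|).$$
Using (14) and (16), we conclude that, for almost every $\lambda$,
$$\varphi'(\lambda)=-\varepsilon^{N+1}\mu^\lambda(R^\lambda)+O(\varepsilon^{2N+1}|\Lambda|)=O(\varepsilon^{N+1}|\Lambda|).$$
Integration over $(0,1]$ proves (1).

**Step 2: relative entropy.** Apply Lemma 2 to $\Gamma$ and the family $k^\lambda$. Since $\widetilde S_{\rm vN}=\Phi+\mu(k^1)$, formula (14) gives
$$S_{\rm B}(\mu)\ge\Phi+\mu(k^0)+\varepsilon^{N+1}\int_0^1\mu(R^\lambda)\,d\lambda .$$
Therefore
$$\mathcal H(\mu|\gamma_N)=\Phi_N+\mu(k^0)-S_{\rm B}(\mu)\le\Phi_N-\Phi+C\varepsilon^{N+1}|\Lambda| .$$
Together with (1), this proves (2). The two formulas in (3) restate (1) and (2).

**Step 3: identification of the coefficients.** Fix the system, and let $Q_\varepsilon(z)=\langle z,\varepsilon|e^{-\beta H_\varepsilon}|z,\varepsilon\rangle$. Then $Q_\varepsilon\,dz=e^\Phi\mu$. By (15), $\Phi_N\to\Phi_0$ as $\varepsilon\to0$. Hence (1), (2) and Pinsker's inequality give
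$$\|Q_\varepsilon-e^{-k^0}\|_{L^1}=O(\varepsilon^{(N+1)/2}).\tag{21}$$

By (15) at $\lambda=1$, the operator $H_\varepsilon$ is bounded below uniformly in $\varepsilon$. Expand $e^{-\beta(H_\varepsilon-h(z))}$ to order $2L-1$ by Taylor's formula and the spectral theorem. For $|z|\le1$, the expectation of the remainder is at most $C\langle z,\varepsilon|(H_\varepsilon-h(z))^{2L}|z,\varepsilon\rangle=O(\varepsilon^L)$. Thus, for every $L$,
$$Q_\varepsilon=\exp\Big(-\sum_{j<L}\varepsilon^jk_j\Big)+O(\varepsilon^L)\qquad\text{uniformly on }|z|\le1 .$$

Suppose $j$ is the first index with $k_j^0\ne k_j$. The coefficients $k_j^0$ do not depend on $N$, so we may take $N=2j$. The left side of (21) is then at least $c\varepsilon^j$ for small $\varepsilon$, a contradiction.

Hence $k_j=k_j^0$ for all $j$. By Section 4.1, $k_j$ is extensive of degree at most $m_j$. ∎

## 6. Proofs of Theorems 2–4

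### Proof of Theorem 2

By (15) and dominated convergence, $\Phi_N$ and all moments of $\gamma_N$ are smooth functions of $\varepsilon\in[0,1]$. For a polynomial $f$, the Cauchy–Schwarz and Pinsker inequalities, with (2) and (16), give
$$|\mu(f)-\gamma_N(f)|\le\|\mu-\gamma_N\|_{L^1}^{1/2}\big((\mu+\gamma_N)(|f|^2)\big)^{1/2}=O(\varepsilon^{(N+1)/4}).$$
By (3), each entropy is therefore within $O(\varepsilon^{(N+1)/4})$ of a smooth function of $\varepsilon$. Since $N$ is arbitrary, both have complete asymptotic expansions.

Taking $N\ge7$ and expanding to first order gives
$$\widetilde S_{\rm W}=S_{\rm B}(\gamma)-\varepsilon\beta\operatorname{Cov}_\gamma(h,k_1)+O(\varepsilon^2),\qquad \widetilde S_{\rm W}-\widetilde S_{\rm vN}=\varepsilon\,\gamma(k_1+\beta\Delta h)+O(\varepsilon^2).$$
Integration by parts gives
$$\gamma(\Delta h)=\beta\gamma(|\partial h|^2),\qquad\beta\operatorname{Cov}_\gamma(h,|\partial h|^2)=\gamma(|\partial h|^2)+\operatorname{Cov}_\gamma(h,\Delta h).$$
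Substituting $k_1=-\frac12\beta^2|\partial h|^2$ yields the stated coefficients. ∎

### Proof of Theorem 3

**(a)** The upper bound and the first-order formula follow from (3), with $N=0$ and $N=1$, and from (16).

For the lower bound, apply Lemma 2 with $N=1$ and $k^\lambda=\theta|z|^2$. Here $\xi=\theta\bar z_\nu$, so $P^1_\eta[k^\lambda]\ge\theta d-\frac12\theta^2|z|^2$. Choosing $\theta=d/\mu(|z|^2)$ and using (16), we get
$$\widetilde S_{\rm W}-\widetilde S_{\rm vN}\ge\frac{\varepsilon d^2}{2\mu(|z|^2)}\ge c\varepsilon|\Lambda| .$$

**(b)** Primes denote derivatives in $\beta$. We have $\widetilde S_{\rm vN}=\Phi-\beta\Phi'$ and $\Phi''\ge0$. By (16),
$$|\Phi'|+|\Phi_N'|\le C|\Lambda|,\qquad\Phi_N''\ge-\gamma_N(G_N'')\ge-C|\Lambda| .$$
Hence $g=\Phi-\Phi_N$ satisfies $\sup_I|g'|+\int_I|g''|\le C|\Lambda|$. Integrating by parts and using (1),
$$\int_I|g'|^2\le C|\Lambda|\sup_I|g|\le C\varepsilon^{N+1}|\Lambda|^2 .$$
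Together with (1), this gives the required bound on $\int_I|g-\beta g'|^2$.

**(c)** Let $(Z,Z')$ be an optimal coupling of $\mu$ and $\gamma_N$ for the quadratic cost, and put $W=\mathbb E|Z-Z'|^2$. If $f$ is extensive, so is $|\nabla f|^2$. Integrating along the segment $[Z,Z']$, and using (16) and the convexity of $M_r$, we get
$$|\mu(f)-\gamma_N(f)|\le C\sqrt{W|\Lambda|}.\tag{22}$$

The polynomial $\varepsilon^{-1}(G_N-\beta h)$ is extensive. So along this segment the second derivative of $G_N$ in the direction $Z-Z'$ is at least
$$\sum_x\Big(\frac\beta A-\varepsilon Y_x\Big)|Z_x-Z_x'|^2,\qquad Y_x=C\sum_{\operatorname{dist}(x,y)\le C}\big(1+|Z_y|^{m_{N+1}}+|Z'_y|^{m_{N+1}}\big).$$
We have $\varepsilon Y_x\le\frac\beta{2A}+C(\varepsilon Y_x)^{2N+2}$. By (16), it follows that
$$\mathbb E\Big[\frac{G_N(Z)+G_N(Z')}2-G_N\Big(\frac{Z+Z'}2\Big)\Big]\ge cW-C\varepsilon^{2N+2}|\Lambda| .$$

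Let $\vartheta$ be the law of $(Z+Z')/2$. McCann's displacement convexity theorem [12] gives $S_{\rm B}(\vartheta)\ge\frac12\big(S_{\rm B}(\mu)+S_{\rm B}(\gamma_N)\big)$. Therefore
$$0\le\mathcal H(\vartheta|\gamma_N)\le\tfrac12\mathcal H(\mu|\gamma_N)-cW+C\varepsilon^{2N+2}|\Lambda|.\tag{23}$$

Next write $G_N-G_{2N+1}=\varepsilon^{N+1}f$, with $f$ extensive. By Jensen's inequality, $\Phi_{2N+1}\ge\Phi_N+\varepsilon^{N+1}\gamma_N(f)$. Using (2) at order $2N+1$ and (22),
$$\begin{aligned}\mathcal H(\mu|\gamma_N)&\le\mathcal H(\mu|\gamma_{2N+1})+\varepsilon^{N+1}\big(\mu(f)-\gamma_N(f)\big)\\&\le C\varepsilon^{2N+2}|\Lambda|+C\varepsilon^{N+1}\sqrt{W|\Lambda|}.\end{aligned}$$
Combining this with (23) gives $W\le C\varepsilon^{2N+2}|\Lambda|$. The assertions now follow from (22) and (3). ∎

### Proof of Theorem 4

By [10, Theorem 7.1], $S(\rho_\varepsilon\|\Gamma)\ge\mathcal H(\mu^\varepsilon_{\rho_\varepsilon}|\mu)$. By (2) with $N=0$, we have $\mu\to\gamma$. The lower bound follows from the joint weak lower semicontinuity of $\mathcal H$, as in [1].

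For the upper bound, take the standard coherent trial state
$$\rho_\varepsilon=\int|z,\varepsilon\rangle\langle z,\varepsilon|\,d\vartheta(z).$$
Its Husimi measure is $\vartheta$ convolved with a Gaussian of variance $O(\varepsilon)$, so $\rho_\varepsilon\to\vartheta$.

We may assume $\mathcal H(\vartheta|\gamma)<\infty$. Then $\vartheta=f\,dz$, and the entropy inequality gives
$$\tfrac\beta2\vartheta(h)\le\mathcal H(\vartheta|\gamma)+\log\gamma(e^{\beta h/2})<\infty .$$
Hence $f\log f\in L^1$ and $\operatorname{Tr}\rho_\varepsilon H_\varepsilon=\vartheta(h)<\infty$.

We use the Berezin–Lieb argument. If $e_i$ is an eigenvector of $\rho_\varepsilon$, its eigenvalue is the average of $(\pi\varepsilon)^df$ against the probability density $(\pi\varepsilon)^{-d}|\langle e_i|z,\varepsilon\rangle|^2$. Apply Jensen's inequality to $-p\log p$ and sum over $i$. This gives
$$S(\rho_\varepsilon)+d\log(\pi\varepsilon)\ge S_{\rm B}(\vartheta).$$
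Consequently,
$$S(\rho_\varepsilon\|\Gamma)\le\beta\vartheta(h)-S_{\rm B}(\vartheta)+\Phi=\mathcal H(\vartheta|\gamma)+\Phi-\Phi_0 .$$
Estimate (1) with $N=0$ completes the proof. ∎
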